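# A short proof of Sawin's characterization of multiple Dirichlet series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sawin proved that the trace functions of certain perverse sheaves are the unique solution of five axioms for multiple Dirichlet series over $\mathbb F_q(T)$. We prove the full theorem from two short geometric lemmas and one numerical induction. The induction gives twisted multiplicativity, the formula at primes of arbitrary degree, compatibility with complex conjugation, and uniqueness. It replaces tensor induction of perverse sheaves, the Künneth formula for middle extensions, and Gabber's theorem on independence of $\ell$.

## 1. The theorem

Fix a symmetric $r\times r$ integer matrix $M$. For $d\in\mathbb N^r$ put $|d|=\sum d_i$, and let $X_d$ be the affine space of tuples $f=(f_1,\dots,f_r)$ of monic polynomials in $T$ with $\deg f_i=d_i$. Tuples are multiplied coordinatewise, and $\pi^d$ means $(\pi^{d_1},\dots,\pi^{d_r})$.

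For monic $g$, let $\operatorname{Res}(f,g)$ be the product of the values of $f$ at the roots of $g$. The residue symbol attached to a character $\chi$ of $\mathbb F_q^\times$ is $(f/g)_\chi=\chi(\operatorname{Res}(f,g))$. (For prime $g$, the resultant is the norm of $f\bmod g$, so this is the usual symbol.) Define a nonzero rational function on $X_d$ by
$$F_d=\prod_i \operatorname{Res}(f_i',f_i)^{M_{ii}}\prod_{i<j}\operatorname{Res}(f_i,f_j)^{M_{ij}}.$$

Fix $\overline{\mathbb Q}_\ell\cong\mathbb C$ with $\ell\nmid q$. Let $F$ be a nonzero rational function on a smooth variety $X$ of dimension $D$, and let $j:U\to X$ be a dense open set on which $F$ is a unit. The Kummer sheaf $\mathcal L_\chi(F)$ on $U$ has trace function $\chi\circ F$. Put
$$K_\chi(F)=j_{!*}(\mathcal L_\chi(F)[D])[-D].$$
For $f\in X_d(\mathbb F_q)$, let $a(f)=a(f;q,\chi)$ be the trace of Frobenius on the stalk of $K_\chi(F_d)$ at $f$.

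A *compatible system* assigns to each $(q,\chi)$ a finite formal sum $\sum c_j[\alpha_j]$, with distinct Weil numbers $\alpha_j$ and nonzero integers $c_j$, in such a way that $(q^m,\chi\circ\mathrm{Nm})$ is assigned $\sum c_j[\alpha_j^m]$.

**Theorem** (Sawin [S, Theorem 1.1]). *The function $a$ is the unique function of $(f;q,\chi)$ for which there are compatible systems $J_d=\sum c_j[\alpha_j]$, $d\in\mathbb N^r$, satisfying the following axioms.*

1. *If $\prod f_i$ and $\prod g_i$ are coprime, then*
$$a(fg)=a(f)a(g)\prod_{i\le j}\left(\frac{f_i}{g_j}\right)_\chi^{M_{ij}}\left(\frac{g_i}{f_j}\right)_\chi^{M_{ij}}.$$
2. *$a=1$ on $X_d$ when $|d|\le1$.*
3. *For every prime $\pi$, $\ a(\pi^d)=(\pi'/\pi)_\chi^{\sum d_iM_{ii}}\sum_j c_j\alpha_j^{\deg\pi}$.*
4. *$\sum_{f\in X_d(\mathbb F_q)}a(f)=\sum_j c_j\,q^{|d|}/\overline{\alpha_j}$.*
5. *$|\alpha_j|<q^{(|d|-1)/2}$ when $|d|\ge2$.*

### Previous work

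The local-to-global principle (3)–(4) was observed by Chinta [C]. Diaconu and Paşol [DP] proved existence and uniqueness for the series attached to moments of quadratic $L$-functions, and Whitehead [W] studied the axioms for quadratic series attached to root systems. The only proof of the general theorem that I know is Sawin's. The later papers [H] and [SW] quote it.

### What is new

The theorem is Sawin's, and the contribution here is a simpler proof, valid for all $q$, $\chi$ and $M$.

The known uniqueness proof separates an exponential sum into its small and large terms. The new observation is that this separation also does most of the work for *existence*, once it is run on a class of spaces closed under passing to local models. This removes the following parts of [S, §§2.3, 3].

| Step | Used in [S] | Used here |
|---|---|---|
| Axiom (1) | Künneth formula for $j_{!*}$ | Proposition 3 |
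| Axiom (3) | Tensor induction of perverse sheaves, its trace formula, its compatibility with $j_{!*}$, and a stalk vanishing lemma | Proposition 3 and a choice of local coordinate |
| Conjugation in (4) | Gabber's independence of $\ell$ [F] | Proposition 3 |
| Uniqueness | A separate induction | Proposition 3 |
| Cohomology of a cone | Blow-up, Künneth, Artin vanishing, Grothendieck–Ogg–Shafarevich | Homotopy invariance |

I keep three geometric observations from [S]: multiplication of coprime polynomials is étale, translations bound the degrees of stalks, and dilations together with duality relate a stalk to a global sum. Determining stalks by separating weights goes back to Kazhdan and Lusztig [KL]; see the survey [P]. The contraction argument in Lemma 2 is classical (compare [KL] and [Sp]), and is given in full.

### Standard facts used

We use only the following general facts about $K=K_\chi(F)$ on a smooth $D$-dimensional variety $X$ over a finite field $k$. Cohomology is taken over $\bar k$.

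**(A) Locality.** The formation of $K$ is independent of $U$. It commutes with smooth pullback, and with finite extension of $k$ (replacing $\chi$ by $\chi\circ\mathrm{Nm}$). The complex $K_\chi(1)$ is the constant sheaf, and $K_\chi(uF)=\mathcal L_\chi(u)\otimes K_\chi(F)$ for a unit $u$. These follow from the construction of $j_{!*}$ by truncated direct images [BBD, 2.1.9, 2.1.11], smooth base change and the projection formula.

**(B) Support and purity.** We have $\mathcal H^iK=0$ for $i<0$, and $\dim\operatorname{supp}\mathcal H^iK<D-i$ for $i>0$. The Frobenius eigenvalues on stalks of $\mathcal H^iK$ are Weil numbers of weight at most $i$ [BBD, 2.1.11, 5.3.2].

**(C) Trace formula and duality.** The sum of the traces of $K$ over $X(k)$ is the alternating trace of Frobenius on $H_c^*(X,K)$ [D, Rapport]. The space $H_c^i(X,K_\chi(F))$ is dual to $H^{2D-i}(X,K_{\bar\chi}(F))(D)$ [BBD, §2.1].

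**(D) Homotopy invariance.** For any constructible complex $C$ on $X$, the projection $p:\mathbb A^1\times X\to X$ induces an isomorphism $H^*(X,C)\cong H^*(\mathbb A^1\times X,p^*C)$ [SGA4, XV, 2.2].

## 2. Axioms (1) and (3) as a product formula

Fix $(q,\chi)$. From now on a *field* $k$ is a finite extension of $\mathbb F_q$, equipped with the character $\chi_k=\chi\circ\mathrm{Nm}_{k/\mathbb F_q}$. Its extension of degree $m$ is $k^{(m)}$.

For $v,w\in\mathbb N^r$ put
$$B(v,w)=\sum_{i\le j}M_{ij}v_iw_j,\qquad L(v)=\sum_iM_{ii}v_i.$$
Factor a tuple over $k$ as $f=\prod_\pi\pi^{v_\pi}$, with distinct primes $\pi$ and nonzero $v_\pi\in\mathbb N^r$. Put $k_\pi=k[T]/(\pi)$ and
$$R(f)=\prod_\pi\operatorname{Res}(\pi',\pi)^{L(v_\pi)}\prod_{\pi\ne\rho}\operatorname{Res}(\pi,\rho)^{B(v_\pi,v_\rho)},\qquad \varepsilon(f)=\chi_k(R(f)),$$
where the second product runs over ordered pairs.

Let $J$ be any family of complex numbers $J_d(k)$, defined for $d\neq0$ and depending only on $d$ and $|k|$. Define
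$$a_J(f)=\varepsilon(f)\prod_\pi J_{v_\pi}(k_\pi).$$
Compatible systems give such a family, by $J_d(\mathbb F_{q^m})=\sum c_j\alpha_j^m$.

Since the resultant is bimultiplicative, $\varepsilon$ satisfies (1). So (1) says that $a/\varepsilon$ is multiplicative on coprime tuples, while (3) says that its value at $\pi^d$ is $J_d(k_\pi)$. Taking $J_0=[1]$, we conclude:

> A function with value $1$ at $(1,\dots,1)$ satisfies (1) and (3) over all fields $k$ if and only if it equals $a_J$.

We will also use one symmetry. For $g\in X_v$, let $g^{[x,c]}$ be obtained by moving every root $y$ to $x+cy$. For $c$ invertible, its entries are $c^{v_i}g_i((T-x)/c)$. Because $F_v$ is a product of powers of differences of roots,
$$F_v(g^{[x,c]})=c^{B(v,v)-L(v)}F_v(g).\tag{$*$}$$

## 3. Two geometric lemmas

A *type* over $k$ is a nonempty finite family $\tau=(k_s,d_s)_s$ of finite extensions $k_s/k$ and nonzero vectors $d_s\in\mathbb N^r$. Put
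$$e_s=[k_s:k],\qquad N=\sum e_s,\qquad D=\sum e_s|d_s|.$$
Let $X_\tau$ be the $D$-dimensional affine space over $k$ whose points in a $k$-algebra $A$ are the families $f=(f_s)$ with $f_s\in X_{d_s}(k_s\otimes_kA)$. Coordinates are obtained by expanding coefficients in $k$-bases of the $k_s$. Its origin is $o=(T^{d_s})_s$. Put
$$F_\tau(f)=\prod_s\mathrm{Nm}_{k_s/k}F_{d_s}(f_s).$$
Over $\bar k$, the space $X_\tau$ is a product of $N$ factors: one copy of $X_{d_s}$ for each $k$-embedding $k_s\to\bar k$. The function $F_\tau$ is the product of the corresponding $F_{d_s}$.

Extending scalars to $k^{(m)}$ gives the space and function of a type $\tau^{(m)}$ with the same $D$ and $N$. It is obtained by splitting each $k_s\otimes_k k^{(m)}$ into fields.

Let $t_\tau$ be the trace function of $K_{\chi_k}(F_\tau)$, and put $b(\tau)=t_\tau(o)$, the trace being taken over $k$. For the one-term type $\tau=(k,d)$, the function $t_\tau$ is $a$. If $D=N$, then $F_\tau=1$ and so $t_\tau=1$.

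A point $f\in X_\tau(k)$ has its own type over $k$. Factor each $f_s=\prod\pi^{v_\pi}$ over $k_s$, and put
$$\tau(f)=\bigl(k_s[T]/(\pi),\,v_\pi\bigr)_{s,\pi},\qquad \varepsilon(f)=\prod_s\chi_{k_s}(R(f_s)).$$
Call $f$ *diagonal* if each $f_s$ is $(T-x_s)^{d_s}$ for some $x_s\in k_s$. Two facts are immediate.

- There are $|k|^N$ diagonal points. They have $\tau(f)=\tau$ and $\varepsilon(f)=1$.
- For every other point, $\tau(f)$ has the same $D$ as $\tau$ and a larger $N$.

**Lemma 1.** *For $f\in X_\tau(k)$ we have $t_\tau(f)=\varepsilon(f)\,b(\tau(f))$.*

*Proof.* Let $\theta$ be the class of $T$ in $k_\pi=k_s[T]/(\pi)$. Define a $k$-morphism $\mu:X_{\tau(f)}\to X_\tau$ by
$$\mu(g)_s=\prod_\pi\mathrm{Nm}_{k_\pi/k_s}\Bigl(g_{s,\pi}^{[\theta,\,1/\pi'(\theta)]}\Bigr).$$
Then $\mu(o)=f$. We claim that $\mu$ is étale at $o$, and that $F_\tau\circ\mu=uF_{\tau(f)}$, where $u$ is a unit at $o$ with
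$$u(o)=\prod_s\mathrm{Nm}_{k_s/k}R(f_s).$$
By (A), the claim proves the lemma.

The claim can be checked over $\bar k$, one factor of $X_\tau$ at a time. So we may assume $\tau=(k,d)$. Let $x$ run over the distinct roots of $\prod f_i$. If $x$ is a root of $\pi$, put $v_x=v_\pi$ and $c_x=1/\pi'(x)$. Over $\bar k$, the map is
$$\mu:\prod_xX_{v_x}\to X_d,\qquad (g_x)\mapsto\prod_x\tilde g_x,\qquad \tilde g_x=g_x^{[x,c_x]}.$$

At pairwise coprime monic polynomials $P_x$ with product $P$, the differential of multiplication is $(\dot P_x)\mapsto P\sum\dot P_x/P_x$, where $\deg \dot P_x<\deg P_x$. It is bijective by partial fractions. Hence $\mu$ is étale at $o$.

Now sort the differences of roots in $F_d(\prod\tilde g_x)$ according to the factors containing the two roots. By $(*)$,
$$u=\prod_xc_x^{B(v_x,v_x)-L(v_x)}\prod_{x\ne y}\prod_{i\le j}\operatorname{Res}(\tilde g_{x,i},\tilde g_{y,j})^{M_{ij}}.$$
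At $o$ we have $\tilde g_x=(T-x)^{v_x}$, so $u$ is a unit there, with
$$u(o)=\prod_xc_x^{B(v_x,v_x)-L(v_x)}\prod_{x\ne y}(y-x)^{B(v_x,v_y)}.$$
Pairs of roots of distinct primes $\pi,\rho$ contribute $\operatorname{Res}(\pi,\rho)^{B(v_\pi,v_\rho)}$. Pairs of roots of a single prime $\pi$ contribute $\operatorname{Res}(\pi',\pi)^{B(v_\pi,v_\pi)}$, and the factors $c_x$ change this exponent to $L(v_\pi)$. Thus $u(o)=R(f)$. ∎

Let $V^i_\chi$ be the stalk of $\mathcal H^iK_{\chi_k}(F_\tau)$ at $o$.

**Lemma 2.** *Suppose $D>N$.*

*(a) Every Frobenius eigenvalue on $V_\chi^*$ has absolute value at most $|k|^{(D-N-1)/2}$.*

*(b) For all $m\ge1$,*
$$\sum_{f\in X_\tau(k^{(m)})}t_\tau(f)=|k|^{mD}\sum_i(-1)^i\operatorname{tr}\bigl(\mathrm{Frob}_k^{-m},V^i_{\bar\chi}\bigr).$$

*Proof.* Write $X=X_\tau$ and $K=K_{\chi_k}(F_\tau)$, and work over $\bar k$.

(a) Translating the roots independently in each of the $N$ factors preserves $F_\tau$, and hence $K$. The orbit of $o$ has dimension $N$. If $V^i_\chi\ne0$, this orbit lies in the support of $\mathcal H^iK$, so (B) gives $i=0$ or $N<D-i$. In both cases $i\le D-N-1$. The weight bound in (B) now gives (a).

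(b) By (C), it suffices to show, for every character, that the restriction map $H^*(X,K)\to V^*_\chi$ is bijective. (It commutes with Frobenius because $o$ is rational.) Let $C$ be the extension by zero of $K|_{X\setminus\{o\}}$. We must show $H^*(X,C)=0$.

Let $h:\mathbb A^1\times X\to X$ be the morphism for which $h(\lambda,\cdot)$ multiplies all roots by $\lambda^{q-1}$, and let $p$ be the projection. On $\mathbb G_m\times X$, the map $h$ is smooth and $h^{-1}(o)=p^{-1}(o)$. By $(*)$, the ratio $(F_\tau\circ h)/(F_\tau\circ p)$ is a power of $\lambda^{q-1}$, so its Kummer sheaf is trivial. Thus (A) gives $h^*C\cong p^*C$ on $\mathbb G_m\times X$.

On the zero section $\iota:X\to\mathbb A^1\times X$, the complex $h^*C$ vanishes, because $h(0,\cdot)=o$. We therefore have a distinguished triangle
$$h^*C\to p^*C\to\iota_*C.$$
The second map is an isomorphism on cohomology by (D), so $H^*(\mathbb A^1\times X,h^*C)=0$. But $h$ has the section $f\mapsto(1,f)$, so $H^*(X,C)$ injects into this group. ∎

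## 4. The induction

An *exponential sum* is a function $S(m)=\sum c_\alpha\alpha^m$ on the positive integers, with finitely many distinct bases $\alpha\in\mathbb C^\times$ and nonzero complex coefficients. By Vandermonde's determinant, the function determines its bases and coefficients. Call $S$ *small* if all its bases have $|\alpha|<1$, and *large* if all have $|\alpha|>1$. Only the zero function is both.

Each of the two classes is closed under sums, products, complex conjugation and the substitution $m\mapsto em$. Each is also closed under multiplication by periodic functions, since these are exponential sums whose bases are roots of unity. Hence each is closed under the operation $S\mapsto S^{\langle e\rangle}$, where
$$S^{\langle e\rangle}(m)=S(\operatorname{lcm}(e,m))^{\gcd(e,m)}=\sum_{g\mid e}\mathbf 1_{\gcd(e,m)=g}\;S\bigl(\tfrac eg m\bigr)^g.$$

Let $\phi$ be a function on each of the sets $X_\tau(k^{(m)})$, $m\geq1$. Put
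$$S_\phi(m)=|k|^{-m(D+N)/2}\sum_{f\in X_\tau(k^{(m)})}\phi(f),$$
and let $\Delta_\phi(m)$ be the same expression with the sum restricted to diagonal points. Call $\phi$ *balanced* if $S_\phi$ is large and $\Delta_\phi$ is small. This property persists when $k$ is extended.

**If $D>N$, then $t_\tau$ is balanced.** Indeed, by Lemma 1, $t_\tau$ is constant on the diagonal. So the bases of $\Delta_{t_\tau}$ have the form $\alpha|k|^{-(D-N)/2}$, with $\alpha$ an eigenvalue on $V^*_\chi$. By Lemma 2(b), the bases of $S_{t_\tau}$ have the form $|k|^{(D-N)/2}/\beta$, with $\beta$ an eigenvalue on $V^*_{\bar\chi}$. Now apply Lemma 2(a). In particular, $a$ is balanced on $X_d$ for $|d|\ge2$.

**Proposition 3.** *Let $n\geq1$. Let $J$ be a family as in §2 such that $J_d=1$ for $|d|=1$, and $a_J$ is balanced on $X_d$ for $2\le|d|\le n$. Then, over every field $k$, every type $\tau=(k_s,d_s)_s$ with all $|d_s|\le n$ satisfies*
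$$b(\tau)=J(\tau),\qquad\text{where }J(\tau)=\prod_sJ_{d_s}(k_s).$$

*Proof.* We use induction on $D-N$, for all fields at once. If $D=N$, both sides are $1$. Suppose $D>N$. On $X_\tau(k)$ define
$$\phi(f)=\varepsilon(f)J(\tau(f))=\prod_sa_J(f_s),$$
and define $\phi$ on $X_\tau(k^{(m)})$ in the same way, using $\tau^{(m)}$.

We first check that $\phi$ is balanced. Let $S_s$ and $\Delta_s$ be the normalized sums of $a_J$ on $X_{d_s}$ over $k$. The algebra $k_s\otimes_kk^{(m)}$ is a product of $\gcd(e_s,m)$ fields of degree $\operatorname{lcm}(e_s,m)$ over $k$, and $D+N=\sum e_s(|d_s|+1)$. Therefore
$$S_\phi=\prod_sS_s^{\langle e_s\rangle},\qquad \Delta_\phi=\prod_s\Delta_s^{\langle e_s\rangle}.$$
The factors with $|d_s|=1$ equal $1$. Since $D>N$, there is at least one other factor. By hypothesis, every such factor is large in the first product and small in the second. So $\phi$ is balanced.

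At a nondiagonal point $f$, over any $k^{(m)}$, the type $\tau(f)$ has smaller $D-N$, and its vectors still have size at most $n$. Lemma 1 and the induction hypothesis give $t_\tau(f)=\phi(f)$. Hence
$$S_{t_\tau}-S_\phi=\Delta_{t_\tau}-\Delta_\phi.$$
The left side is large and the right side is small, so both vanish. At $m=1$, the right side is $|k|^{-(D-N)/2}\,(b(\tau)-J(\tau))$. ∎

## 5. Proof of the theorem

Let $J_d=\sum c_j[\alpha_j]$ be the formal sum of the Frobenius eigenvalues on the stalk of $K_\chi(F_d)$ at $T^d$, counted with sign $(-1)^i$ in degree $i$. By (A) and (B), this is a compatible system. The associated family is $J_d(k)=b((k,d))$.

**Axioms (2) and (5).** For $|d|\le1$ we have $F_d=1$, so $a=1$ and $J_d=[1]$. This gives (2), and also (4) in these degrees. Axiom (5) is Lemma 2(a) with $N=1$.

**Axioms (1) and (3).** By §2, we must show $a=a_J$ on $X_d(k)$ for all $k$ and all $d\neq 0$. We use induction on $|d|$. At a diagonal point both functions equal $J_d(k)$, by Lemma 1. This settles $|d|=1$.

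Let $|d|\ge2$. In smaller degrees $a_J=a$, which is balanced in degrees at least $2$. So Proposition 3 applies with $n=|d|-1$. A nondiagonal $f\in X_d(k)$ has all $|v_\pi|\le n$, and therefore
$$a(f)=\varepsilon(f)\,b(\tau(f))=\varepsilon(f)\,J(\tau(f))=a_J(f).$$

**Uniqueness.** Applying Proposition 3 to the types $(k,d)$ gives the following statement.

> **(U)** If $J'_d=1$ for $|d|=1$, and $a_{J'}$ is balanced on $X_d$ for all $|d|\ge2$, then $J'=J$.

Suppose that $a'$ satisfies the axioms with compatible systems $J'_d=\sum c'_j[\alpha'_j]$. Axioms (1)–(3) give $a'=a_{J'}$, and $J'_d=1$ for $|d|=1$. For $|d|\ge2$, put $\gamma_j=\alpha'_j\,q^{-(|d|-1)/2}$. Axioms (3) and (4) over $\mathbb F_{q^m}$ give
$$\Delta_{a'}(m)=\sum_j c'_j\gamma_j^m,\qquad S_{a'}(m)=\sum_j c'_j\,\overline{\gamma_j}^{\,-m}.$$
Axiom (5) says $|\gamma_j|<1$, so $a'$ is balanced. By (U), $J'=J$, and hence $a'=a$.

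**Axiom (4).** Let $J^-$ be the family constructed above with $\bar\chi$ in place of $\chi$. We have already proved the product formula for $\bar\chi$. Taking its complex conjugate gives
$$\overline{a(\,\cdot\,;\bar\chi)}=a_{J'},\qquad J'_d(k)=\overline{J^-_d(k)},$$
where $a_{J'}$ is formed using $\chi$. The conjugate of a balanced function is balanced, so (U) gives $J'=J$.

Since an exponential sum determines its bases and coefficients, the signed eigenvalues on $V^*_{\bar\chi}$, for the type $(\mathbb F_q,d)$, are $\sum c_j[\overline{\alpha_j}]$. For $|d|\ge2$, Lemma 2(b) with $m=1$ now reads
$$\sum_{f\in X_d(\mathbb F_q)}a(f)=\sum_jc_j\,\frac{q^{|d|}}{\overline{\alpha_j}}.$$
This is (4). As $(q,\chi)$ was arbitrary, the theorem is proved. ∎
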